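\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{ques}[equation]{Question}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}
\newtheorem{conj}[equation]{Conjecture}

\title[Free Actions on Contractible Spaces]{Free Actions on Contractible Spaces and $C^*$-algebras by Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nontrivial compact group violates the Borsuk-Ulam conjecture of Baum, D\k{a}browski, and Hajac if and only if it acts freely on a compact Hausdorff space which is both contractible and locally contractible. In particular, the $p$-adic integers act freely on a contractible, locally contractible compact metric space, as does every metrizable profinite group of finite cohomological dimension. The construction also shows that the Brouwer fixed point theorem fails for such spaces, even for a homeomorphism of period six. Finally, for every compact quantum group with a counit, we show that the Type 1 noncommutative Borsuk-Ulam conjecture is equivalent to the absence of free actions on contractible $C^*$-algebras.
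\end{abstract}

\maketitle

\section{Introduction}

The Borsuk-Ulam theorem has several equivalent forms. The one that has guided its generalizations to compact groups and $C^*$-algebras is a statement about homotopy.

\begin{thm}[Borsuk-Ulam]
No continuous map $\S^k\to\S^k$ that commutes with the antipodal map is nullhomotopic.
\end{thm}

The special case of the identity map says that spheres are not contractible, which is equivalent to the Brouwer fixed point theorem. This paper compares the theorem with its special case when the antipodal action is replaced by the free actions of an arbitrary compact group or compact quantum group.

Compact spaces are assumed Hausdorff and nonempty, and a \emph{compactum} is a metrizable compact space. Maps and actions are continuous, and homotopies are never required to be equivariant. Points of a join $X*F$ are written $[x,f,t]$, with $X$ at $t=0$ and $F$ at $t=1$, and joins carry the diagonal action. Suppose a compact group $G$ acts on $X$ and $Y$, and $p_t$ is a homotopy from an equivariant map $p_0:X\to Y$ to a constant. Then
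\begin{equation}\label{eq:extend}
[x,g,t]\mapsto g\,p_t(g^{-1}x)
\end{equation}
is an equivariant map $X*G\to Y$. Conversely, the inclusion $X\subset X*G$ is nullhomotopic. The following conjecture therefore forbids nullhomotopic equivariant self-maps of free compact $G$-spaces.

\begin{conj}[Baum-D\k{a}browski-Hajac, \cite{BDH} Conjecture 2.2]\label{conj:top}
If a nontrivial compact group $G$ acts freely on a compact space $X$, then no equivariant map $X*G\to X$ exists.
\end{conj}

For a compact quantum group $(H,\Delta)$, a coaction on a unital $C^*$-algebra $A$ is an injective, coassociative, unital $*$-homomorphism $\delta:A\to A\otimes H$ such that $\delta(A)(1\otimes H)$ has dense span. It is \emph{free} if $(A\otimes 1)\delta(A)$ also has dense span. Tensor products are minimal. The role of $X*G$ is played by
\[
A\circledast_\delta H=\{f\in C([0,1],A\otimes H): f(0)\in\delta(A),\ f(1)\in\C\otimes H\},
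\]
with the coaction that applies $\id\otimes\Delta$ pointwise.

\begin{conj}[Baum-D\k{a}browski-Hajac, \cite{BDH} Conjecture 2.3 Type 1]\label{conj:nc}
If a nontrivial compact quantum group $H$ coacts freely on a unital $C^*$-algebra $A$, then no equivariant, unital $*$-homomorphism $A\to A\circledast_\delta H$ exists.
\end{conj}

\begin{thm}[Volovikov, \cite{Vo} Corollary 3.1; Passer, \cite{Pa} Corollary 2.4]\label{thm:torsion}
If a compact group $G$ has a nontrivial element of finite order, then Conjecture \ref{conj:top} holds for $G$ and Conjecture \ref{conj:nc} holds for $H=C(G)$.
\end{thm}

The torsion-free case was left open in \cite{Pa}. Chirvasitu and Passer reduced it to the $p$-adic integers $\Z_p$ in \cite{CP1}, and Conjecture \ref{conj:top} was proved for locally trivial bundles in \cite{CDT}. Counterexamples were found recently, using maps between spheres constructed in \cite{CP2}.

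\begin{thm}[Chirvasitu and A. D\k{a}browski, \cite{CD}]
A nontrivial compact abelian group violates Conjecture \ref{conj:top} if and only if it is torsion-free and profinite.
\end{thm}

The spaces in \cite{CD} are infinite products of spheres, or of joins of finite groups, and the nullhomotopic map is a shift. Such spaces are neither contractible nor locally contractible. They leave standing the Brouwer-type consequence of the conjectures, that a nontrivial group cannot act freely on a contractible compact space or $C^*$-algebra. That consequence is the theme of \cite{Da} and is studied further in \cite{DHN}.

Classical fixed point theory gives some support to the weaker statement. Every self-map of a compact absolute retract has a fixed point, and a finite-dimensional compactum is an absolute retract exactly when it is contractible and locally contractible \cite{Bo2}. On the other hand, Kinoshita \cite{Ki} found a contractible compactum without the fixed point property, although it is not locally connected. An unpublished example of Bestvina and Edwards gives a free action of $\Z_p$ on a cell-like compactum, a property weaker than contractibility.

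We show in Theorem \ref{thm:main} that the Brouwer-type consequence is equivalent to the full conjecture, even if local contractibility is assumed: \emph{a nontrivial compact group violates Conjecture \ref{conj:top} if and only if it acts freely on a contractible, locally contractible compact space.} Local contractibility is always meant in the following strong sense.

\begin{defn}
A space is \emph{locally contractible} if its topology has a basis of contractible open sets.
\end{defn}

By Corollary \ref{cor:cd}, such actions exist for $\Z_p$ and for all profinite groups of finite cohomological dimension. The same construction shows that the only finite groups which must fix a point of every contractible, locally contractible compactum are those of prime power order (Corollary \ref{cor:finite}). We know of no earlier example of a contractible, locally contractible compactum that lacks the fixed point property, even for arbitrary continuous maps.

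The proof has two steps. First, we transplant the shift construction of \cite{CD} to an infinitely nested join, which is locally contractible. The mapping torus of the resulting map is homotopy equivalent to a circle, as in Mather's trick \cite{Ma}. Second, we remove the circle by an Eilenberg swindle. The closest precedent for this step is Ferry's theorem \cite{Fe} that Wall's finiteness obstruction disappears when finite complexes are replaced by compacta. To retain local contractibility, we base the swindle on a self-similar relative of Borsuk's locally contractible compactum that is not an absolute neighborhood retract \cite{Bo1}.

Finally, the second step has a dual for $C^*$-algebras. Theorem \ref{thm:quantum} shows that a nontrivial compact quantum group with a counit violates Conjecture \ref{conj:nc} if and only if it coacts freely on a contractible $C^*$-algebra.

\section{Cylinders and Nested Joins}\label{sec:cyl}

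No group actions appear in this section. Given maps $f_i:W_0\to W_i$ of compact spaces, $i=1,2$, the double mapping cylinder
\[
\Cyl(W_1\xleftarrow{f_1}W_0\xrightarrow{f_2}W_2)
\]
is formed by gluing the two ends of $W_0\times[0,1]$ to $W_1$ and $W_2$. Joins and the unreduced suspension $\Sigma W=W*\S^0$ are examples. We frequently use \emph{homotopy invariance}: a map between two such diagrams that consists of three homotopy equivalences induces a homotopy equivalence of the cylinders. This holds for arbitrary spaces (\cite{tD}, Section 4.2).

\begin{lem}\label{lem:lc}
Finite products and double mapping cylinders of locally contractible compacta are locally contractible compacta. An arbitrary product of contractible, locally contractible compact spaces is contractible and locally contractible.
\end{lem}
\begin{proof}
The claims about products follow from the definition of the product topology. In a cylinder, the open subset $W_0\times(0,1)$ is locally contractible. For a point of $W_1$, consider the sets
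\[
O\cup\big(f_1^{-1}(O)\times(0,\epsilon)\big),
\]
where $O$ is a contractible open neighborhood of the point in $W_1$. Each is open and deformation retracts to $O$, and by compactness of $W_0$ they form a neighborhood basis. Points of $W_2$ are treated in the same way.
\end{proof}

The mapping torus of $h:X\to X$ is $T_h=(X\times[0,1])/\big((x,1)\sim(h(x),0)\big)$. It is homeomorphic to the double mapping cylinder of the maps $(\id,h)$ and $(\id,\id)$ from $X\sqcup X$ to $X$.

\begin{lem}[cf.\ \cite{Ma}]\label{lem:torus}
If $h$ is nullhomotopic, then the projection $T_h\to\S^1$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Let $h_s$ be a homotopy from $h$ to the constant map $c$ with value $x_0$, and define $k(x,s)=(h_s(x),s)$ on $X\times[0,1]$. By homotopy invariance, the inclusions $T_h\subset T_k\supset T_c$ are homotopy equivalences. They commute with the projections, so it suffices to consider $T_c$. Moving forward along the circle coordinate for one full turn is a homotopy from the identity of $T_c$ to the map $[x,t]\mapsto[x_0,t]$. Hence the section $t\mapsto[x_0,t]$ is a homotopy inverse of the projection.
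\end{proof}

An infinite product of spheres is not locally contractible, because every nonempty open set contains a sphere which is a retract of the whole space. This defect disappears if a join is inserted after each factor. For $n\geq1$, let $Y_n$ be a locally contractible compactum, $F_n$ a nonempty closed manifold (possibly finite), and $P_n$ a finite set (possibly empty). Define functors
\[
\Phi_n(K)=\big(Y_n\times(K*F_n)\big)\sqcup P_n.
\]
Put $Z_m^m=\pt$ and $Z_n^m=\Phi_n(Z_{n+1}^m)$ for $n<m$. The map $Z_m^{m+1}\to\pt$ induces maps $Z_n^{m+1}\to Z_n^m$, and we let $Z_n=\varprojlim_m Z_n^m$. The natural map $\Phi_n(Z_{n+1})\to Z_n$ is a continuous bijection of compacta, so we may write
\begin{equation}\label{eq:nested}
Z_n=\big(Y_n\times(Z_{n+1}*F_n)\big)\sqcup P_n.
\end{equation}

\begin{lem}\label{lem:nested}
Each $Z_n$ is locally contractible.
\end{lem}
\begin{proof}
By the definition of the inverse limit topology, it suffices to prove the following for every $k\geq0$. For all $n$, all $z\in Z_n$, and every neighborhood $U$ of the image of $z$ in $Z_n^{n+k}$, some contractible open neighborhood of $z$ maps into $U$. We induct on $k$. Points of $P_n$ are isolated and $Y_n$ is locally contractible, so only the factor $Z_{n+1}*F_n$ needs attention.

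For $k=0$, we must cover $Z_{n+1}*F_n$ by contractible open sets. In a chart of $F_n$, take an open ball $D$ and a larger concentric closed ball $D'$. Let $O$ be the open set of points $[z',f,t]$ such that $t<1$ or $f\in D$. Sets of this form cover the join. Choose $\lambda:F_n\to[0,1]$ equal to $1$ on $D$ and $0$ outside $D'$. The homotopy
\[
[z',f,t]\mapsto[z',f,(1-s+s\lambda(f))t],\qquad 0\leq s\leq 1,
\]
is well defined on $O$ and deforms it within itself into $O\cap(Z_{n+1}*D')$. Radial contraction of $D'$ to its center $f_0$ then deforms this set, within $O$, into the cone $Z_{n+1}*\{f_0\}$. Thus $O$ is contractible.

Let $k\geq1$, and consider a point $[z',f,t]$. The subset of the join where $t<1$ is the product of $Z_{n+1}$ and the open cone on $F_n$. There we take the product of a neighborhood of $z'$ given by the inductive hypothesis with a small contractible open subset of the cone. The subset where $t>0$ is the product of $F_n$ and the open cone on $Z_{n+1}$. If $t=1$, we take the product of a small ball about $f$ with a short open cone. Both product descriptions are compatible with the map to $Z_{n+1}^{n+k}*F_n$, so these neighborhoods have arbitrarily small images.
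\end{proof}

\begin{exam}\label{ex:B}
Take $Y_n=\pt$ and $F_n=\S^0$ for all $n$. Let $P_n$ be empty for odd $n$ and a point for even $n$. The data have period two, so $Z_3\cong Z_1$. Hence $B=Z_1$ is a locally contractible compactum with
\[
B\cong\Sigma(\Sigma B\sqcup\pt).
\]
\end{exam}

Like the example in \cite{Bo1}, the space $B$ has homology in infinitely many degrees, so it has no Euler characteristic. This is what makes the next result possible. The analogous statement for finite complexes is false, as one sees from the class of complexes with Euler characteristic zero.

\begin{prop}\label{prop:swindle}
Let $\mathcal{C}$ be a class of locally contractible compacta with the following properties.
\begin{enumerate}
\item For every locally contractible compactum $K$, the product $\S^1\times K$ is in $\mathcal{C}$.
\item A locally contractible compactum that is homotopy equivalent to a member of $\mathcal{C}$ is in $\mathcal{C}$.
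\item If $W_0,W_1,W_2\in\mathcal{C}$, then every cylinder $\Cyl(W_1\leftarrow W_0\to W_2)$ is in $\mathcal{C}$.
\end{enumerate}
Then $\mathcal{C}$ contains the one-point space.
\end{prop}
\begin{proof}
Every suspension will be based at a pole, which is a nondegenerate base point. For a locally contractible compactum $K$, put
\[
R(K)=\Cyl(\pt\leftarrow\S^1\times K\xrightarrow{\mathrm{pr}}\S^1)=\S^1_+\wedge\Sigma K,
\]
where $\S^1_+$ is a circle with a disjoint base point. If $K$ has a nondegenerate base point, then there is a based homotopy equivalence $\Sigma K\simeq\S^1\wedge K$. The space $\S^1_+\wedge\S^1$ is a torus with one coordinate circle collapsed, so it is equivalent to $\S^1\vee\S^2$. Therefore
\begin{equation}\label{eq:split}
R(K)\simeq(\S^1\wedge K)\vee(\S^2\wedge K).
\end{equation}

Let $B$ be as in Example \ref{ex:B}, and write $B=\Sigma L$, where $L=\Sigma B\sqcup\pt=\Sigma B\vee\S^0$. Then
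\[
\S^1\wedge L\simeq(\S^2\wedge B)\vee\S^1,\qquad \S^2\wedge L\simeq\S^1\wedge\Sigma L=\S^1\wedge B.
\]
Applying (\ref{eq:split}) to both $L$ and $B$ gives
\[
R(L)\simeq\S^1\vee(\S^1\wedge B)\vee(\S^2\wedge B)\simeq\S^1\vee R(B).
\]
The last space is $\Cyl(\S^1\xleftarrow{\mathrm{const}}\S^1\times B\xrightarrow{\mathrm{pr}}\S^1)$, which belongs to $\mathcal{C}$ by (1) and (3). By (2), $R(L)\in\mathcal{C}$.

Now $R(L)=(\S^1\times B)/(\S^1\times\{b\})$, where $b$ is the base point of $B$. If $q$ denotes the quotient map and $CB$ is the cone on $B$, then $\mathcal{C}$ also contains
\[
\Cyl\big(R(L)\xleftarrow{q}\S^1\times B\xrightarrow{\mathrm{pr}}\S^1\big)=(\S^1\times CB)/(\S^1\times\{b\}).
\]
The inclusion $\{b\}\subset CB$ is a cofibration and a homotopy equivalence, so $CB$ contracts to $b$ with $b$ held fixed. The displayed space is therefore contractible, and (2) completes the proof.
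\end{proof}

\section{Classical Actions}

Fix a compact group $G$. We first replace an arbitrary counterexample to Conjecture \ref{conj:top} by a sequence of well-behaved spaces. Finite groups count as Lie groups.

\begin{defn}
A \emph{null tower} is a sequence $Y_1\leftarrow Y_2\leftarrow\cdots$ of nullhomotopic equivariant maps between locally contractible $G$-compacta, such that each action factors through a Lie quotient of $G$.
\end{defn}

\begin{lem}\label{lem:tower}
Suppose a compact $G$-space $X$ has a nullhomotopic equivariant self-map $h$, and $g_0\in G$ fixes no point of $X$. Then there is a null tower in which $g_0$ fixes no point of $Y_1$.
\end{lem}
\begin{proof}
Call $Y$ a \emph{thickening} if it is a compact, invariant, codimension zero submanifold with boundary of a finite-dimensional orthogonal representation $V$, and there is an equivariant map $f:X\to\operatorname{int}Y$. The image of any equivariant map $X\to V$ has arbitrarily small neighborhoods that are thickenings: average a smooth bump function over $G$ and take a regular superlevel set.

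By the Peter-Weyl theorem, equivariant maps into finite-dimensional representations separate the points of $X$. Compactness of $X$ and a finite direct sum give such a map $f$ with $g_0f(x)\neq f(x)$ for all $x$. Let $Y_1$ be a thickening of its image that contains no fixed vector of $g_0$. It remains to show that every thickening $Y\subset V$ receives a nullhomotopic equivariant map from another thickening.

Let $f:X\to\operatorname{int}Y$ be equivariant, and let $k:X\times[0,1]\to\operatorname{int}Y$ be a homotopy from $f\circ h$ to a constant $y_0$. Choose $\epsilon>0$ so that the open $\epsilon$-neighborhood of the image of $k$ lies in $Y$. By the Stone-Weierstrass theorem, there are a representation $V'$, an equivariant map $f':X\to V'$, and a polynomial map $Q:V'\times[0,1]\to V$ such that
\[
\|Q(f'(x),s)-k(x,s)\|<\epsilon\quad\text{for all }x\text{ and }s.
\]
The map $p(v)=\int_G g^{-1}Q(gv,0)\,dg$ is equivariant, and $\|p(f'(x))-k(x,0)\|<\epsilon$ because $f\circ h$ is equivariant. Concatenate the linear homotopy from $p$ to $Q(\cdot,0)$, the homotopy $Q$, and the linear homotopy from $Q(\cdot,1)$ to $y_0$. The result carries $f'(X)\times[0,1]$ into $\operatorname{int}Y$. It therefore carries $Y'\times[0,1]$ into $Y$ for a sufficiently small thickening $Y'$ of $f'(X)$, and $p:Y'\to Y$ is the required map.
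\end{proof}

\begin{lem}\label{lem:shift}
Given a null tower, there is a locally contractible $G$-compactum $Z$ with an equivariant map $Z\to Y_1$ and a nullhomotopic equivariant self-map.
\end{lem}
\begin{proof}
Let $F$ be a Lie quotient through which $G$ acts on both $Y_{n+1}$ and $Y_{n+2}$. Formula (\ref{eq:extend}) gives an equivariant map $Y_{n+2}*F\to Y_{n+1}$, and its composition with $Y_{n+1}\to Y_n$ is nullhomotopic. After discarding the even terms and renumbering, we thus have Lie quotients $F_n$ of $G$ and nullhomotopic equivariant maps
\[
u_n:Y_{n+1}*F_n\to Y_n.
\]
Form the spaces $Z_n=Y_n\times(Z_{n+1}*F_n)$ of (\ref{eq:nested}), with every $P_n$ empty and with the diagonal actions. By Lemma \ref{lem:nested}, $Z=Z_1$ is locally contractible, and it projects equivariantly to $Y_1$.

Composing $u_n$ with the map induced by the projection $Z_{n+1}\to Y_{n+1}$ gives an equivariant map $v_{n,0}:Z_{n+1}*F_n\to Y_n$. Choose a homotopy $v_{n,s}$ from this map to a constant $y_n$. Let $e_n$ be the identity of $F_n$, and put $z_n=(y_n,e_n)\in Z_n$. Finally, choose a homotopy
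\[
c_{n,s}:Z_{n+1}*F_n\to\{z_{n+1}\}*F_n
\]
that begins with the map collapsing $Z_{n+1}$ to $z_{n+1}$ and ends with the constant $e_n$. This is possible because the target is a cone.

We claim that there are homotopies $h_{n,s}:Z_n\to Z_n$ satisfying
\begin{equation}\label{eq:recursion}
h_{n,s}(y,w)=
\begin{cases}
\big(v_{n,s}(w),\,(h_{n+1,2s}*\id)(w)\big), & 0\leq s\leq 1/2,\\
\big(v_{n,s}(w),\,c_{n,2s-1}(w)\big), & 1/2\leq s\leq1.
\end{cases}
\end{equation}
Fix $m$, and let $h^m_{m,s}$ be the unique map $Z_m\to Z_m^m=\pt$. For $n<m$, define $h^m_{n,s}:Z_n\to Z_n^m$ by (\ref{eq:recursion}), using $h^m_{n+1,2s}$ in the first line and projecting the second line to $Z_n^m$. By downward induction on $n$, the map $h^m_{n,1}$ is constant at the image of $z_n$, the two lines agree at $s=1/2$, and $h^m_{n,0}$ is equivariant. The same induction shows that these homotopies are compatible with the maps $Z_n^{m+1}\to Z_n^m$. They therefore define a homotopy into the inverse limit $Z_n$. The map $h_{1,0}$ is equivariant and $h_{1,1}$ is constant.
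\end{proof}

\begin{thm}\label{thm:tower}
Given a null tower, there is a contractible, locally contractible $G$-compactum $E$ such that every isotropy group of $E$ fixes a point of $Y_1$.
\end{thm}
\begin{proof}
Call a locally contractible $G$-compactum \emph{admissible} if each of its isotropy groups fixes a point of $Y_1$. By Lemma \ref{lem:lc}, the product of an admissible space with any locally contractible $G$-compactum is admissible. So is the double mapping cylinder of equivariant maps between admissible spaces.

Let $W$ be a locally contractible compactum with the trivial action. A \emph{model} of $W$ is an admissible space $M$ together with a $G$-invariant map $\theta:M\to W$ that is a homotopy equivalence. The theorem asserts that the point has a model, so it suffices to check the hypotheses of Proposition \ref{prop:swindle} for the class of spaces with models.

Let $h:Z\to Z$ be the map from Lemma \ref{lem:shift}. Its mapping torus is admissible, and by Lemma \ref{lem:torus} it is a model of $\S^1$. Hence $T_h\times K$ is a model of $\S^1\times K$, which proves (1). Property (2) follows by composing $\theta$ with a homotopy equivalence.

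For (3), let $\theta_i:M_i\to W_i$ be models for $i=0,1,2$, and let $f_i:W_0\to W_i$ be maps for $i=1,2$. These maps need not lift equivariantly to the given models, so we enlarge $M_1$ and $M_2$. Put
\begin{equation}\label{eq:enlarge}
M_i'=\Cyl\big(M_i\xleftarrow{\mathrm{pr}}M_i\times M_0\xrightarrow{\theta_i\times\id}W_i\times M_0\big).
\end{equation}
This space is admissible. Let $\theta_i'$ be the composition
\[
M_i'\longrightarrow\Cyl\big(W_i\xleftarrow{\mathrm{pr}}W_i\times M_0\xrightarrow{\id}W_i\times M_0\big)\longrightarrow W_i.
\]
The first map is induced by $\theta_i$ and is a homotopy equivalence by homotopy invariance. The second is the retraction of an ordinary mapping cylinder. Thus $(M_i',\theta_i')$ is a model of $W_i$. The map
\[
\widehat f_i:M_0\to W_i\times M_0\subset M_i',\qquad \widehat f_i(x)=\big(f_i(\theta_0(x)),x\big),
\]
is equivariant and satisfies $\theta_i'\circ\widehat f_i=f_i\circ\theta_0$. By homotopy invariance once more, the admissible space $\Cyl(M_1'\leftarrow M_0\to M_2')$ is a model of $\Cyl(W_1\leftarrow W_0\to W_2)$.
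\end{proof}

The action in Theorem \ref{thm:tower} need not be free. Freeness can now be recovered by taking a product, since contractibility of the factors protects local contractibility.

\begin{thm}\label{thm:main}
The following are equivalent for a nontrivial compact group $G$.
\begin{enumerate}
\item Conjecture \ref{conj:top} fails for $G$.
\item For each $g\neq1$ in $G$, there is a null tower in which $g$ fixes no point of $Y_1$.
\item $G$ acts freely on a contractible, locally contractible compact space.
\item $G$ acts freely on a contractible compact space.
\end{enumerate}
If $G$ is metrizable, the action in (3) may be chosen to be an action by isometries on a compact metric space.
\end{thm}
\begin{proof}
Lemma \ref{lem:tower} shows that (1) implies (2). Assume (2). For each $g\neq1$, Theorem \ref{thm:tower} gives a contractible, locally contractible $G$-compactum $E_g$ on which $g$ has no fixed point. The action on $\prod_{g\neq1}E_g$ is free, and Lemma \ref{lem:lc} gives (3). Clearly (3) implies (4). Applying (\ref{eq:extend}) to the identity map shows that (4) implies (1).

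By compactness of $E_g$, the elements of $G$ with no fixed point in $E_g$ form an open set. If $G$ is metrizable, countably many of these sets cover $G\setminus\{1\}$. The corresponding countable product is a free $G$-compactum, and a compatible metric may be averaged over $G$.
\end{proof}

Together with \cite{CD}, this already applies to $\Z_p$. The obstruction argument given there for cyclic groups supplies null towers much more generally.

\begin{cor}\label{cor:cd}
Let $G$ be a profinite group with an open subgroup of finite cohomological dimension. Then $G$ acts freely on a contractible, locally contractible compact space if and only if $G$ is torsion-free. In particular, $\Z_p$ acts freely by isometries on a contractible, locally contractible compact metric space.
\end{cor}
\begin{proof}
Torsion is excluded by Theorems \ref{thm:torsion} and \ref{thm:main}. If $G$ is torsion-free, then it has finite cohomological dimension by Serre's theorem \cite{Se1}. Strict cohomological dimension exceeds cohomological dimension by at most one (\cite{Se2}, I.3.2), so there is $r\geq3$ with $H^r(G,M)=0$ for every discrete $G$-module $M$.

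Let $F$ be a finite quotient of $G$. The join $F^{*r}$ is an $(r-2)$-connected, free, finite $F$-complex. Put $M=\pi_{r-1}(F^{*r})$. The only obstruction to an equivariant map from the $r$-skeleton of $EF=F^{*\infty}$ to $F^{*r}$ is the primary obstruction $o\in H^r(F,M)$. For a larger finite quotient $F'$, the corresponding obstruction for $EF'$ is the inflation of $o$. Since
\[
\varinjlim_{F'}H^r(F',M)=H^r(G,M)=0,
\]
some $F'$ admits an equivariant map $(F')^{*(r+1)}\to F^{*r}$. Its restriction to $(F')^{*r}$ is nullhomotopic. Iterating gives a null tower that begins with $F^{*r}$. Every $g\neq1$ is nontrivial in some $F$, so condition (2) of Theorem \ref{thm:main} holds.
\end{proof}

For finite groups, the nullhomotopic maps that Conner and Floyd \cite{CF} used to build periodic maps of Euclidean space may be fed into Theorem \ref{thm:tower}. We recall the standard degree argument.

\begin{cor}\label{cor:finite}
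A nontrivial finite group $G$ acts without a common fixed point on some contractible, locally contractible compactum if and only if its order is not a prime power. In particular, some contractible, locally contractible compactum has a homeomorphism of period six with no fixed point.
\end{cor}
\begin{proof}
Jackowski \cite{Ja} proved that a finite $p$-group $G$ has a fixed point in a compact space $X$ if the map $\pi^0(BG)\to\pi^0(EG\times_GX)$ in stable cohomotopy is injective. For contractible $X$, this map is an isomorphism.

Suppose the order of $G$ is not a prime power. Let $V$ be the sum of two copies of the reduced real regular representation, so that the unit sphere $S(V)$ has no common fixed point. Each Sylow subgroup $P$ is the stabilizer of some $x\in S(V)$, and $\dim V^P\geq2$. Take a small round disc $D\subset S(V)$ about $x$ whose translates by distinct cosets of $P$ are disjoint. Any equivariant self-map of $S(V)$ may be equivariantly deformed so that it is constant on $D$, with some value $x'\in S(V)^P$.

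The $P$-representations $x^\perp$ and $(x')^\perp$ are isomorphic and contain a trivial summand. Stereographic projection therefore gives $P$-equivariant homeomorphisms $D/\partial D\to S(V)$ of either degree that send the collapsed boundary to $x'$. Inserting one on $D$, and its translates on the translates of $D$, changes the degree of the self-map by $\pm[G:P]$. The indices of the Sylow subgroups have greatest common divisor $1$, so starting from the identity we reach an equivariant map of degree zero. This map is nullhomotopic, and Theorem \ref{thm:tower} applies to the constant tower $S(V)\leftarrow S(V)\leftarrow\cdots$.
\end{proof}

The regularity in these corollaries is close to the limit of what is possible. The compacta cannot be finite-dimensional, and they cannot be absolute neighborhood retracts. In either case they would be absolute retracts and would have the fixed point property \cite{Bo2}.

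\section{Noncommutative Cylinders and Quantum Groups}

Let $(H,\Delta)$ be a compact quantum group with a bounded counit $\varepsilon$. This includes $C(G)$ and the universal form of every compact quantum group. Any coaction then satisfies $(\id\otimes\varepsilon)\circ\delta=\id$. In this section, algebras are unital $C^*$-algebras, homomorphisms are unital $*$-homomorphisms, and homotopies are continuous in the pointwise norm topology. An algebra $A$ is \emph{contractible} if $\C\to A$ is a homotopy equivalence, that is, if $\id_A$ is homotopic to a character.

Given homomorphisms $\phi_i:A_i\to A_0$ for $i=1,2$, let $\Cyl(A_1\to A_0\leftarrow A_2)$ be the algebra
\[
\{(a_1,f,a_2)\in A_1\oplus C([0,1],A_0)\oplus A_2: f(0)=\phi_1(a_1),\ f(1)=\phi_2(a_2)\}.
\]
For commutative algebras, this is dual to the cylinder of Section \ref{sec:cyl}. Homotopy invariance still holds. Indeed, for every algebra $D$, the functor $\Hom(D,\cdot)$ turns cylinders into homotopy pullbacks of spaces, and homotopy pullbacks preserve weak equivalences. A homomorphism that induces a bijection on $\pi_0\Hom(D,\cdot)$ for every $D$ is a homotopy equivalence, by the Yoneda lemma.

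The tensor product of two algebras with coactions need not have a diagonal coaction, so (\ref{eq:enlarge}) cannot be dualized with tensor products. We use the full unital free product $A\star A'$ instead. It preserves homotopies in each variable, and hence homotopy equivalences.

\begin{lem}\label{lem:free}
If $H$ coacts freely on $A$, then it coacts freely on $C(K,A)$ for every compact space $K$, and on $A'\star A$ for every algebra $A'$ with a coaction. If $\phi_1$ and $\phi_2$ are equivariant and the coactions on $A_1$ and $A_2$ are free, then $H$ coacts freely on $\Cyl(A_1\to A_0\leftarrow A_2)$.
\end{lem}
\begin{proof}
For a unitary corepresentation $u\in M_n(H)$, call $x\in A^n$ a \emph{$u$-row} if $\delta(x_j)=\sum_l x_l\otimes u_{lj}$ for all $j$. The entries of all such rows span a $*$-subalgebra of $A$, and the density condition on a coaction is equivalent to density of this subalgebra.

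We use the following known criterion (see \cite{SW}). A coaction is free if and only if, for each irreducible $u$, finitely many $u$-rows can be stacked into a left invertible matrix. To see this, suppose $x$ is such a matrix and $yx=1$. Then
\[
\sum_i(y_{mi}\otimes1)\delta(x_{ij})=1\otimes u_{mj},
\]
and matrix coefficients span a dense subspace of $H$, so the coaction is free. Conversely, the orthogonality relations give bounded functionals $\omega_l$ on $H$ that extract the coefficient of $u_{l1}$. The map $(\id\otimes\omega_l)_{l=1}^n:A\otimes H\to A^n$ is a bounded surjection of left $A$-modules, and it sends $\delta(A)$ into the $u$-rows. If the coaction is free, the $u$-rows thus generate a dense submodule of $A^n$. Hence $\|yx-1\|<1$ for some matrix $x$ of $u$-rows and some matrix $y$.

On $C(K,A)$ we use the pointwise coaction. On $A'\star A$, the universal property gives a coassociative homomorphism into $(A'\star A)\otimes H$ that extends the two coactions. It is injective because of the counit, and it satisfies the density condition because the two factors generate. Both algebras receive an equivariant homomorphism from $A$, so the criterion shows that both coactions are free.

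The cylinder is the closed span of the entries of the rows
\[
\big(x,(1-t)\phi_1(x),0\big),\qquad\big(0,t\phi_2(x'),x'\big),\qquad\big(0,\lambda(t)x'',0\big),
\]
where $x,x',x''$ range over the $u$-rows in $A_1,A_2,A_0$ for all $u$, and $\lambda$ is a scalar function vanishing at $0$ and $1$. These are again $u$-rows. The coaction on $A_1\oplus C([0,1],A_0)\oplus A_2$ therefore restricts to a coaction on the cylinder. Now fix $u$, let $x$ and $x'$ be left invertible matrices of $u$-rows, and stack the first two displayed expressions into a matrix $z$. Then $z^*z$ is bounded below, since $(1-t)^2+t^2\geq1/2$. Thus $z$ is left invertible.
\end{proof}

\begin{thm}\label{thm:quantum}
Let $(H,\Delta)$ be a nontrivial compact quantum group with a bounded counit. Then Conjecture \ref{conj:nc} fails for $H$ if and only if $H$ coacts freely on a contractible unital $C^*$-algebra.
\end{thm}
\begin{proof}
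We first recall the analogue of (\ref{eq:extend}) from \cite{DHN}. A homotopy $\phi_t$ from an equivariant endomorphism of $A$ to a character defines an equivariant homomorphism $\psi:A\to A\circledast_\delta H$ by $\psi_t=(\phi_t\otimes\id)\circ\delta$. In particular, a free coaction on a contractible algebra violates the conjecture. Conversely, given an equivariant $\psi$, put $\phi_t=(\id\otimes\varepsilon)\circ\psi_t$. Equivariance gives $\psi_t=(\phi_t\otimes\id)\circ\delta$. The boundary conditions show that $\phi_1$ is a character and that $\psi_0=\delta\circ\phi_0$, so $\phi_0$ is equivariant.

Suppose, then, that $H$ coacts freely on $A$ and that such a homotopy $\phi_t$ exists. For a locally contractible compactum $W$, a \emph{model} now means an algebra $M$ with a free coaction, together with a homotopy equivalence $\theta:C(W)\to M$ whose range consists of invariant elements. A model of the point is the algebra we seek, so we again verify the hypotheses of Proposition \ref{prop:swindle}. Property (2) is immediate.

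For an endomorphism $\phi$ of $A$, let
\[
T_\phi=\{f\in C([0,1],A):f(1)=\phi(f(0))\}.
\]
This is isomorphic to a cylinder $\Cyl(A\to A\oplus A\leftarrow A)$, so $T_{\phi_0}$ has a free coaction. Its scalar-valued functions form a copy of $C(\S^1)$ consisting of invariant elements. The endomorphism $\kappa$ of $C([0,1],A)$ given by $(\kappa f)(s)=\phi_s(f(s))$ yields homotopy equivalences
\[
T_{\phi_0}\leftarrow T_\kappa\to T_{\phi_1}
\]
that restrict to the identity on $C(\S^1)$. Extend each $f\in T_{\phi_1}$ to $[0,2]$ by $f(1+t)=\phi_1(f(t))$. Translation by $s\in[0,1]$ is then a homotopy from the identity of $T_{\phi_1}$ to the retraction $f\mapsto\phi_1\circ f$ onto $C(\S^1)$. Hence $T_{\phi_0}$ is a model of $\S^1$ and $C(K,T_{\phi_0})$ is a model of $\S^1\times K$. This proves (1).

For (3), let $(M_i,\theta_i)$ be models of $W_i$ for $i=0,1,2$, and let $f_i:W_0\to W_i$ be maps for $i=1,2$. Give $C(W_i)$ the trivial coaction, and put
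\[
M_i'=\Cyl\big(M_i\to M_i\star M_0\xleftarrow{\theta_i\star\id}C(W_i)\star M_0\big).
\]
By Lemma \ref{lem:free}, $H$ coacts freely on $M_i'$. Let $\theta_i'$ be the composition
\[
C(W_i)\longrightarrow\Cyl\big(C(W_i)\to C(W_i)\star M_0\xleftarrow{\id}C(W_i)\star M_0\big)\longrightarrow M_i',
\]
where the first map is given by constant paths and the second is induced by $\theta_i$. The first is a homotopy equivalence because paths may be shrunk to their initial points, and the second is one by homotopy invariance. So $(M_i',\theta_i')$ is a model of $W_i$.

Let $\widehat f_i:M_i'\to M_0$ be the projection to $C(W_i)\star M_0$, followed by the homomorphism that is $\theta_0\circ f_i^*$ on the first factor and the identity on the second. It is equivariant, and $\widehat f_i\circ\theta_i'=\theta_0\circ f_i^*$. Lemma \ref{lem:free} and homotopy invariance show that $\Cyl(M_1'\to M_0\leftarrow M_2')$ is a model of $\Cyl(W_1\leftarrow W_0\to W_2)$.
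\end{proof}

Theorems \ref{thm:main} and \ref{thm:quantum} characterize the failure of the two conjectures geometrically, but they do not give an algebraic list of the groups involved. One necessary condition comes from the iteration in \cite{Pa}: a counterexample $X$ to Conjecture \ref{conj:top} receives equivariant maps from all finite joins of $G$. We do not know whether this condition on $G$ is also sufficient.

\begin{ques}
Suppose a compact group $G$ acts freely on a compact space that receives an equivariant map from $G^{*n}$ for every $n$. Must $G$ act freely on a contractible compact space?
\end{ques}

\end{document}
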